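\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sm}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ev}{\mathrm{ev}}
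\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CycSp}{\mathrm{CycSp}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\colim}{colim}

\title[Nilpotence and thick tensor ideals for cyclotomic spectra]{Nilpotence and thick tensor ideals for dualizable cyclotomic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  A cyclotomic spectrum is a spectrum with a circle action and a
  Frobenius map at each prime. We prove that a map of dualizable
  cyclotomic spectra is smash nilpotent if and only if its underlying
  map of spectra is, although this is false for circle actions
  alone. As a consequence, we classify the thick tensor ideals of
  dualizable cyclotomic spectra and show that topological cyclic
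  homology preserves their chromatic type. We also compute the Picard
  group of cyclotomic spectra.
\end{abstract}
\maketitle

\section{Introduction}
Cyclotomic spectra originate in the construction of topological cyclic
homology ($\TC$) by B\"okstedt, Hsiang and Madsen~\cite{BHM93}, and
were made into a class of objects by Hesselholt and
Madsen~\cite{HM97}. They encode the structure on topological
Hochschild homology ($\THH$) from which $\TC$ is built. At first this
structure was tied to one point-set model of $\THH$, and it was used
mainly as a tool for computing algebraic $K$-theory.

By now cyclotomic spectra have a homotopy theory of their
own~\cite{BM15}. Nikolaus and Scholze~\cite{NS18} showed that a
bounded below cyclotomic spectrum amounts to a spectrum $X$ with
$S^1$-action and equivariant Frobenius maps
$\varphi_p\colon X\to X^{tC_p}$. By their work and that of Dotto,
Malkiewich, Patchkoria, Sagave and Woo~\cite{DMPSW19}, the standard
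models of $\THH$ all define the same object. We thus have a symmetric
monoidal stable $\infty$-category $\CycSp$, and we can ask the
questions that Devinatz, Hopkins and Smith~\cite{DHS88,HS98} answered
for finite spectra: which maps between dualizable objects are
nilpotent, and what are the thick tensor ideals?

For spectra with $S^1$-action, the underlying spectrum does not answer
either question. If $\lambda$ is the standard representation, then the
Euler class $S^0\to S^\lambda$ is null as a map of spectra, but none
of its smash powers is equivariantly null. Our first main result says
that the Frobenius maps rule out every example of this kind.

\begin{theorem}\label{thm:nilpotence}
  Let $f\colon W\to X$ be a map of cyclotomic spectra such that $W$ is
  dualizable and the underlying spectrum of $X$ is finite. Then $f$ is
  smash nilpotent if and only if its underlying map of spectra is
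  smash nilpotent.
\end{theorem}

Here \textit{smash nilpotent} means that $f^{\sm m}$ is null for some
$m\geq 1$. We write $\cD$ for the homotopy category of dualizable
cyclotomic spectra. Theorem~\ref{thm:nilpotence} determines its
spectrum in the sense of Balmer~\cite{Bal05}.

\begin{theorem}\label{thm:thick}
  The forgetful functor from $\cD$ to finite spectra induces a
  homeomorphism of Balmer spectra. In particular, an object $X$ of
  $\cD$ lies in the thick tensor ideal generated by an object $Y$ if
  and only if every Morava $K$-theory that vanishes on $Y$ also
  vanishes on $X$.
\end{theorem}

We also prove both theorems for $p$-complete cyclotomic spectra. The
basic examples of dualizable objects are the spectra $\THH(\mathcal C)$
for smooth and proper stable $\infty$-categories $\mathcal C$. After
$p$-completion it is enough that $\mathcal C$ be smooth and proper
over $\bS[1/N]$ with $N$ prime to $p$. Every smooth and proper dg
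category over $\Q$ spreads out to such a $\mathcal C$ for some $N$, so
every smooth projective variety over $\Q$ gives examples at almost all
primes.

Let us indicate how these results relate to the literature. Blumberg
and Mandell~\cite{BM17} proved that the elements of positive degree in
the $K$-theory and in the topological cyclic homology of the sphere
spectrum are nilpotent. The statement about $\TC$ is the case of
Theorem~\ref{thm:nilpotence} in which $W$ and $X$ are spheres with
trivial structure. Thick tensor ideals of finite genuine $S^1$-spectra
were classified by Barthel, Greenlees and Hausmann~\cite{BGH20},
following the work of Balmer and Sanders~\cite{BS17} on finite
groups. In that setting, each closed subgroup contributes a copy of the
spectrum of finite spectra. Dualizable cyclotomic $\THH(k)$-modules for
a perfect field $k$ were studied by Antieau, Mathew and
Nikolaus~\cite{AMN18} and by Mathew~\cite{Mat20}. Kondyrev, Mazel-Gee
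and Shah~\cite{KMS21} showed that the Frobenius of a dualizable
cyclotomic spectrum is a $p$-completion map. We are not aware of an
earlier classification of the thick tensor ideals of $\cD$.

The idea of the proof of Theorem~\ref{thm:nilpotence} is the
following. We may assume that $W=\bS$ and that the underlying map of
$f$ is null. By the Hopkins--Smith theorem, we have to show that
$f\in\pi_0\TC(X)$ becomes nilpotent in each Morava $K$-theory
$K(n)$. For finite $n$ we smash $X$ with a Lubin--Tate spectrum $E$ of
height $n+1$ and pass to homotopy fixed points. This turns $f$ into a
section of a perfect complex on the formal group of $E$. Over a
discrete valuation ring where the height jumps from $n$ to $n+1$, this
formal group has infinitely many torsion points. The section $f$
vanishes at the origin, and the Frobenius shows that it vanishes at a
point $a$ whenever it vanishes at $[p](a)$. So it vanishes at
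infinitely many points, and from this we deduce that it vanishes at
every point of the generic fiber.

Several ingredients come from elsewhere. Moving the support of a
module along a Frobenius orbit is a standard device in integral
$p$-adic Hodge theory; see e.g.~\cite[\S 4]{BMS18}. The discrete
valuation ring between heights $n$ and $n+1$ was used by
Hahn~\cite{Hah16} to study power operations. We use the residue fields
of~\cite{Mat15}, and the case $n=\infty$ rests on an observation of
Clausen, Mathew and Morrow~\cite[Lemma 2.10]{CMM21}.

\subsection{Topological cyclic homology}
In general $\TC$ can raise chromatic height. For example, $\THH(\Z)$
is $K(1)$-acyclic and $\TC(\Z)$ is not. We use Theorem~\ref{thm:thick}
to show that on dualizable objects, $\TC$ neither creates nor loses
any height. Let $T(n)$ be the telescope of a $v_n$-self map of a
finite spectrum of type $n$.

\begin{theorem}\label{thm:type}
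  Let $X$ be a dualizable cyclotomic spectrum. For every prime $p$ and
  every $1\leq n<\infty$, the following are equivalent:
  \[ K(n)_*X=0,\qquad T(n)_*\TC(X)=0,\qquad K(n)_*\TC(X)=0. \]
\end{theorem}

In particular, an exact functor between smooth and proper stable
$\infty$-categories induces a $K(n)$-equivalence on $\TC$ if and only
if it induces one on $\THH$.

All of these results depend on working over the sphere spectrum, where
every height is followed by another one. Their analogues for
$\THH(\Z)$-modules are false (see Remark~\ref{rem:sharp}), and we do
not classify thick tensor ideals over other bases.

\subsection{Invertible objects}
Unlike the Balmer spectrum, the Picard group does see the Frobenius
maps. For $w=(w_p)$ in $\widehat{\Z}^\times=\prod_p\Z_p^\times$, let
$\bS_w$ be the sphere spectrum with trivial $S^1$-action whose
Frobenius at $p$ is $w_p$ times the usual one.

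\begin{theorem}\label{thm:picard}
  The assignment $(d,w)\mapsto\Sigma^d\bS_w$ defines an isomorphism
  \[ \Z\times\widehat{\Z}^\times\xrightarrow{\iso}\Pic(\CycSp). \]
  The Picard group of $p$-complete cyclotomic spectra is
  $\Z\times\Z_p^\times$.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:cyclotomic} collects the facts about cyclotomic
spectra that we need and reduces nilpotence to the vanishing of certain
telescopes. In Section~\ref{sec:lubin-tate} we express $K(n)$-local
information about $\TC$ in terms of a Lubin--Tate spectrum of height
$n+1$. Theorem~\ref{thm:nilpotence} is proved in
Section~\ref{sec:nilpotence}, and Theorems~\ref{thm:thick}
and~\ref{thm:type} are deduced from it in Section~\ref{sec:thick}.
Section~\ref{sec:picard} contains the proof of
Theorem~\ref{thm:picard} and only depends on
Section~\ref{sec:cyclotomic}.

\subsection{Notation and conventions}
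We work with $\infty$-categories, and group actions are understood in
the Borel sense. We write $X_p$ for the $p$-completion of $X$, and we
set $K(0)=H\Q$ and $K(\infty)=H\F_p$. Once a prime $p$ is fixed,
$q\colon S^1\to S^1$ denotes the $p$-th power map, which we use to
identify $S^1/C_p$ with $S^1$. The quotient of a module spectrum by a
sequence of elements is the iterated cofiber.

\section{Cyclotomic spectra and telescopes}\label{sec:cyclotomic}
This section fixes the setting and records a criterion for smash
nilpotence.

\subsection{Finite cyclotomic spectra}
Let $\CycSp$ be the symmetric monoidal stable $\infty$-category of
cyclotomic spectra of~\cite[II.1 and IV.2]{NS18}. All objects that we
consider are bounded below, and for these the definition agrees with
the one in terms of genuine equivariant
spectra~\cite[Theorem II.6.9]{NS18}. There are exact symmetric monoidal
functors
\[ \Sp\xrightarrow{(-)^{\triv}}\CycSp\xrightarrow{U}\Sp \]
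whose composite is the identity. The action on $B^{\triv}$ is trivial,
and its Frobenius is the composite $B\to B^{hC_p}\to B^{tC_p}$. By
definition, $\TC(X)$ is the spectrum of maps from the unit $\bS$ to
$X$.

We write $\CycSp_p$ for the $\infty$-category of bounded below
$p$-complete cyclotomic spectra. It is symmetric monoidal under the
completed smash product, and smash products of its objects are always
taken in this sense.

\begin{definition}
  An object of $\CycSp$ is \textit{finite} if its underlying spectrum
  is finite. An object of $\CycSp_p$ is \textit{finite} if its
  underlying spectrum lies in the thick subcategory generated by
  $\bS_p$.
\end{definition}

Finite objects are closed under smash products, and dualizable objects
are finite since $U$ is symmetric monoidal. In the $p$-complete case
this uses that a bounded below $p$-complete spectrum $Y$ with $Y/p$
finite is built from finitely many shifts of $\bS_p$.

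\begin{proposition}\label{prop:TC-facts}
  Let $X$ be a bounded below cyclotomic spectrum.
  \begin{enumerate}[(i)]
  \item If $X$ is $p$-complete, then
    $X^{tS^1}\simeq(X^{tC_p})^{hS^1}$. The Frobenius and the canonical
    map induce lax symmetric monoidal transformations $\varphi$ and
    $\can$ that fit into a natural fiber sequence
    \[ \TC(X)\to X^{hS^1}\xrightarrow{\varphi-\can}X^{tS^1}. \]
  \item If $X$ is $p$-complete and $k$-connective, then $\TC(X)$ is
    $(k-1)$-connective.
  \item For every connective spectrum $B$, the natural map
    \[ (B\sm\TC(X))_p\to\TC((B^{\triv}\sm X)_p) \]
    is an equivalence.
  \item There is a natural pullback square
    \[ \xymatrix@-.6pc{
      \TC(X)\ar[r]\ar[d] & \prod_p\TC(X_p)\ar[d]\\
      (X_{\Q})^{hS^1}\ar[r] & ((\prod_pX_p)_{\Q})^{hS^1}\rlap{\ .}} \]
  \end{enumerate}
\end{proposition}
\begin{proof}
  Part (i) is~\cite[Proposition II.1.9 and Lemma II.4.2]{NS18}, and
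  part (ii) is~\cite[Lemma 2.5]{CMM21}. Part (iii) holds because
  $\TC/p$ preserves colimits of connective cyclotomic
  spectra~\cite[Theorem 2.7]{CMM21}. For (iv), recall that $\TC(X)$ is
  the fiber of a map $X^{hS^1}\to\prod_p(X^{tC_p})^{hS^1}$ and that
  $X^{tC_p}\simeq(X_p)^{tC_p}$ \cite[Proposition II.1.9 and Lemma
  I.2.9]{NS18}. So $\TC(X)$ is the pullback of $X^{hS^1}$ and
  $\prod_p\TC(X_p)$ over $(\prod_pX_p)^{hS^1}$. We paste this square to
  the homotopy fixed points of the arithmetic square of $X$.
\end{proof}

\begin{lemma}\label{lem:oriented}
  Let $B$ be an $E_\infty$-ring with trivial $S^1$-action and a complex
  orientation $t\in\pi_{-2}B^{hS^1}$.
  \begin{enumerate}[(i)]
  \item If $M$ is a $B$-module with $S^1$-action, then $M^{hS^1}$ is
    $t$-complete, and there are natural equivalences
    $M^{hS^1}/t\simeq M$ and $M^{hS^1}[1/t]\simeq M^{tS^1}$.
  \item If $B$ is connective and $p$-complete, then the map
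    $\varphi\colon B^{hS^1}\to B^{tS^1}$ of $B^{\triv}$ is the
    $B$-algebra map $\can\circ q^*$. In particular, $\varphi(t)$ is the
    $p$-series $[p](t)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Under the Thom isomorphism, the Euler class $S^0\to S^{k\lambda}$
  induces multiplication by $t^k$ on $M^{hS^1}$. Its fiber is
  $S(k\lambda)_+$. So (i) follows from $S(\lambda)=S^1$, from
  $ES^1=\colim_kS(k\lambda)$, and from the standard formula
  $M^{tS^1}\simeq\colim_k(S^{k\lambda}\sm M)^{hS^1}$. For (ii), the map
  $B\to B^{hC_p}$ induces the map
  $B^{h(S^1/C_p)}\to(B^{hC_p})^{h(S^1/C_p)}\simeq B^{hS^1}$, which is
  restriction along $q$.
\end{proof}

\subsection{Telescopes}
Let $f$ be a map from the unit to an object $X$ of $\CycSp$ or
$\CycSp_p$. For a functor $F$ with values in spectra or in module
spectra, we write
\[ \Tel(F,f)=\colim\big(F(X^{\sm 0})\to F(X^{\sm 1})\to F(X^{\sm 2})\to\dots\big), \]
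where the maps are induced by $f\sm\id$. This construction preserves
fiber sequences of functors. If $F$ is lax monoidal, then $f$
determines an element of $\pi_0F(X)$ that we also denote by $f$, and
the maps in the telescope are given by multiplication with it. In this
case $\Tel(F,f)$ is contractible if and only if $f^m$ vanishes in
$\pi_0F(X^{\sm m})$ for some $m$. So $f$ is smash nilpotent if and only
if $\Tel(\TC,f)$ is contractible.

\begin{lemma}\label{lem:telescope}
  Let $f\colon\bS_p\to X$ be a map in $\CycSp_p$. If $\Tel(\TC,f)$ is
  $K(n)$-acyclic for all $0\leq n\leq\infty$, then $f$ is smash
  nilpotent.
\end{lemma}
\begin{proof}
  The wedge $R=\bigvee_{m\geq0}\TC(X^{\sm m})$ is a $p$-local
  associative ring spectrum, and $f$ is an element of $\pi_0R$. The
  assumption implies that the image of $f$ in $K(n)_*R$ is nilpotent
  for all $0\leq n\leq\infty$. By~\cite[Theorem 3(i)]{HS98}, an element
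  of a $p$-local ring spectrum with this property is nilpotent.
\end{proof}

\section{Lubin--Tate spectra and the Frobenius}\label{sec:lubin-tate}
In this section we attach a perfect complex with a Frobenius map to
each finite object of $\CycSp_p$ and relate it to the $K(n)$-homology
of $\TC$. We fix a prime $p$ and an integer $0\leq n<\infty$.

\subsection{Perfect complexes on the formal group}
Let $E$ be the Lubin--Tate spectrum of a formal group of height $n+1$
over $\F_p$, with its $E_\infty$-structure~\cite{GH04}. For $n=0$ we
take $E=KU_p$. We have
\[ \pi_*E=\Z_p[[u_1,\dots,u_n]][u^{\pm1}],\qquad |u|=2, \]
and we set $u_0=p$. Let $e$ be the connective cover of $E$. We choose a
complex orientation $t$ of $e$ and set $z=ut$. Then
\[ A=E^{hS^1} \]
is an even periodic $E_\infty$-ring, and $\pi_0A=(\pi_0E)[[z]]$ is a
regular local ring. From now on $[p](z)\in\pi_0A$ denotes the
$p$-series in the coordinate $z$. We may choose the $u_i$ so that
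$[p](z)\equiv u_iz^{p^i}$ modulo $(u_0,\dots,u_{i-1},z^{p^i+1})$.

For a finite object $Y$ of $\CycSp_p$, we define an $A$-module
\[ N(Y)=((E\sm Y)_p)^{hS^1}. \]
We write $\varphi_A\colon A\to A[1/z]$ for the composite of $q^*$ and
the localization map. It is a map of $E$-algebras that sends $z$ to
$[p](z)$.

\begin{proposition}\label{prop:N}
  Let $Y$ be a finite object of $\CycSp_p$.
  \begin{enumerate}[(i)]
  \item The $A$-module $N(Y)$ is perfect, and
    $N(Y)/z\simeq(E\sm Y)_p$.
  \item The functor $N$ is exact and symmetric monoidal.
  \item There is a natural $\varphi_A$-linear map
    $\varphi\colon N(Y)\to N(Y)[1/z]$ and a natural fiber sequence of
    $E$-modules
    \begin{equation}\label{eq:fiber-sequence}
      (e\sm\TC(Y))_p[1/u]\to N(Y)\xrightarrow{\varphi-\can}N(Y)[1/z],
    \end{equation}
    where $\can$ is the localization map. In particular, the image in
    $\pi_0N(Y)$ of any $f\in\pi_0\TC(Y)$ satisfies
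    $\varphi(f)=\can(f)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:oriented}(i), the module $N(Y)$ is $z$-complete and
  $N(Y)/z$ is the perfect $E$-module $(E\sm Y)_p$. So $\pi_iN(Y)$ is
  derived $z$-complete, and its quotient by $z$ embeds into a finitely
  generated $\pi_0E$-module. A derived $z$-complete module vanishes if
  its quotient by $z$ does. Hence lifts of generators of the quotient
  generate $\pi_iN(Y)$ over $\pi_0A$. Since $\pi_0A$ is regular of
  finite dimension, $N(Y)$ is perfect~\cite[Proposition 2.1]{Mat15}.
  This shows (i). For (ii), the product map
  $N(Y)\sm_AN(Y')\to N(Y\sm Y')$ is a map of perfect, and hence
  $z$-complete, modules. It is an equivalence modulo $z$ by (i).

  For (iii), let $M=(e^{\triv}\sm Y)_p$. Parts (i) and (iii) of
  Proposition~\ref{prop:TC-facts} and Lemma~\ref{lem:oriented} give a
  natural fiber sequence of $e$-modules
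  \[ (e\sm\TC(Y))_p\to M^{hS^1}\xrightarrow{\varphi-\can}M^{hS^1}[1/t] \]
  in which $\varphi$ is linear over
  $\can\circ q^*\colon e^{hS^1}\to e^{hS^1}[1/t]$. Since $Y$ is finite,
  the fiber of $M\to(E\sm Y)_p$ is bounded above. Its homotopy fixed
  points are then bounded above as well, so they vanish after inverting
  $u$. Therefore $M^{hS^1}[1/u]\simeq N(Y)$, and for $Y=\bS_p$ this
  reads $e^{hS^1}[1/u]\simeq A$. Inverting $u$ in the fiber sequence
  gives~\eqref{eq:fiber-sequence}.
\end{proof}

Let $I$ be the ideal generated by $u_0,\dots,u_{n-1}$ in $\pi_0E$ or in
$\pi_0A$, so that $I=0$ if $n=0$. For an $E$-module $M$ we abbreviate
\[ \overline M=(M/(u_0,\dots,u_{n-1}))[1/u_n]=\overline E\sm_EM. \]
Since $\varphi$ is $E$-linear, it induces a $\varphi_A$-linear map
$\overline{N(Y)}\to\overline{N(Y)}[1/z]$.

\begin{lemma}\label{lem:height-n}
  \begin{enumerate}[(i)]
  \item If $M$ is an $E$-module and $\overline M$ is not contractible,
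    then $\overline M$ has the Bousfield class of $K(n)$.
  \item There is a spectrum $L$ with the Bousfield class of $K(n)$ and a
    fiber sequence
    \[ L\sm\TC(Y)\to\overline{N(Y)}\xrightarrow{\varphi-\can}\overline{N(Y)}[1/z] \]
    that is natural in the finite object $Y$ of $\CycSp_p$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  An $E$-module is contractible if and only if it is $K(i)$-acyclic for
  all $0\leq i\leq n+1$. The formal group over $K(i)_*E$ has height
  exactly $i$. So $u_i$ acts invertibly on $K(i)\sm E$ if $i<n$, and
  $u_n$ acts nilpotently on $K(n+1)\sm E$. It follows that
  $K(i)\sm\overline M$ is contractible for $i<n$ and for $i=n+1$. Thus
  for any spectrum $T$, the $E$-module $\overline M\sm T$ is
  contractible if and only if it is $K(n)$-acyclic. Now (i) follows
  from the K\"unneth isomorphism for $K(n)$.

  For (ii) we apply $\overline E\sm_E-$
  to~\eqref{eq:fiber-sequence}. If $n\geq1$, then reduction modulo
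  $u_0=p$ removes the completion from the first term, and we can take
  $L=\overline E$. If $n=0$, we note that $\TC(Y)$ is bounded below and
  $p$-complete. Since $ku$ is connective and of finite type,
  $ku\sm\TC(Y)$ is then $p$-complete and so agrees with
  $(e\sm\TC(Y))_p$. We can therefore take $L=KU_{\Q}$.
\end{proof}

\subsection{Residue fields}
Let $\fp$ be a prime ideal of $\pi_0A$, and let $x_1,\dots,x_r\in\fp$
be a regular system of parameters of $(\pi_0A)_\fp$. The $A$-module
\[ K(\fp)=A_\fp/(x_1,\dots,x_r) \]
admits the structure of an associative $A$-algebra with homotopy groups
$k(\fp)[u^{\pm1}]$, where $k(\fp)$ is the residue
field~\cite[Definition 2.5]{Mat15}. An arbitrary $A$-module $M$ is
contractible if and only if $K(\fp)\sm_AM$ is contractible for all
$\fp$ \cite[Proposition 2.8]{Mat15}.

\begin{definition}
  Let $M$ be an $A$-module. An element $f\in\pi_0M$ \textit{vanishes at
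  $\fp$} if its image in $\pi_0(K(\fp)\sm_AM)$ is zero.
\end{definition}

We shall only need the primes that contain $I$ and do not contain
$u_n$. The ring $V=\pi_0E/I$ is a complete discrete valuation ring with
uniformizer $u_n$, and $\pi_0A/I=V[[z]]$. Let $v$ be the valuation on
an algebraic closure of the fraction field of $V$, and let $\fm$ be the
set of elements of positive valuation, including $0$. For $a\in\fm$ we
write $\fp_a$ for the kernel of the map $\pi_0A\to V[a]$ that sends $z$
to $a$. By the Weierstrass preparation theorem, the primes in question
are $I$ and the $\fp_a$. The ideal $\fp_a$ is generated by $I$ and a
lift $g_a$ of the minimal polynomial of $a$, where we take
$g_0=z$. Elements of different valuation define different primes, and
\begin{equation}\label{eq:preimage}
  (q^*)^{-1}(\fp_a)=\fp_{[p](a)}.
\end{equation}
We use the parameters $u_0,\dots,u_{n-1}$ to define $K(I)$, and the
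parameters $u_0,\dots,u_{n-1},g_a$ to define $K(\fp_a)$.

The next lemma is the reason for working at height $n+1$.

\begin{lemma}\label{lem:dynamics}
  \begin{enumerate}[(i)]
  \item If $a\in\fm$ is nonzero, then $v([p](a))>v(a)$.
  \item There are nonzero elements $a_1,a_2,\dots$ of $\fm$ with
    $[p](a_1)=0$ and $[p](a_{k+1})=a_k$ for all $k\geq1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Over $V$, the series $[p](z)$ has lowest term $u_nz^{p^n}$ and
  Weierstrass degree $p^{n+1}$. In particular it lies in the ideal
  $(u_nz,z^2)$, which gives (i). Counted with multiplicity, it has
  $p^{n+1}$ roots in $\fm$, and only $p^n$ of them are zero. This
  provides $a_1$. For every $a\in\fm$, the series $[p](z)-a$ again has
  Weierstrass degree $p^{n+1}$ and so has a root in $\fm$. This
  provides the remaining $a_k$.
\end{proof}

\section{The nilpotence theorem}\label{sec:nilpotence}
In this section we prove Theorem~\ref{thm:nilpotence}, first after
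$p$-completion and then integrally. We keep the notation of
Section~\ref{sec:lubin-tate} and begin with two lemmas about the set of
primes at which an element vanishes.

\begin{lemma}\label{lem:constructible}
  Let $M$ be a perfect $A$-module and let $f\in\pi_0M$. For all but
  finitely many of the primes $\fp_a$, the element $f$ vanishes at
  $\fp_a$ if and only if it vanishes at $I$.
\end{lemma}
\begin{proof}
  Let $P_i=\pi_i(M/(u_0,\dots,u_{n-1}))$. This is a finitely generated
  $\pi_0A$-module. Its localization at $I$ is $\pi_i(K(I)\sm_AM)$, which
  is a vector space over the fraction field of $V[[z]]$. So there is an
  element $s\in\pi_0A$ outside of $I$ such that $P_0[1/s]$ and
  $P_1[1/s]$ are annihilated by $I$ and free over $V[[z]][1/s]$, and
  such that the image of $f$ in $P_0[1/s]$ is either zero or part of a
  basis.

  Only finitely many of the $\fp_a$ contain $s$. For the others,
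  $K(\fp_a)\sm_AM$ is the cofiber of $g_a$ on
  $(M/(u_0,\dots,u_{n-1}))_{\fp_a}$, and $g_a$ is injective on the
  homotopy groups of this module. Hence
  $\pi_0(K(\fp_a)\sm_AM)\iso P_0\otimes_{\pi_0A}k(\fp_a)$. The image of
  $f$ in this group is zero precisely when its image in $P_0[1/s]$ is.
\end{proof}

\begin{lemma}\label{lem:propagation}
  Let $Y$ be a finite object of $\CycSp_p$, and let $f\in\pi_0N(Y)$
  satisfy $\varphi(f)=\can(f)$. Let $a\in\fm$ be nonzero. If $f$
  vanishes at $\fp_{[p](a)}$, then it vanishes at $\fp_a$.
\end{lemma}
\begin{proof}
  We write $\fq=\fp_a$ and $\fp=\fp_{[p](a)}$. Since $z$ is not in
  $\fq$, the algebra $K(\fq)$ is an $A[1/z]$-algebra. Let $K'$ denote
  $K(\fq)$ regarded as an $A$-algebra through $\varphi_A$.
  By~\eqref{eq:preimage}, the elements of $\pi_0A$ outside of $\fp$ map
  to units in $\pi_0K'$, and the elements of $\fp$ map to zero. So
  $K'\sm_AA_\fp\simeq K'$, and for $x\in\fp$ the module $K'\sm_AA/x$
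  splits as $K'\vee\Sigma K'$. It follows that the map
  $K'\to K'\sm_AK(\fp)$ has an $A$-linear retraction.

  By assumption, $f$ maps to zero in $K(\fp)\sm_AN(Y)$, and hence in
  $K'\sm_AK(\fp)\sm_AN(Y)$. Using the retraction, we see that it maps
  to zero in $K'\sm_AN(Y)$. The $\varphi_A$-linear map $\varphi$
  induces a map
  \[ K'\sm_AN(Y)\to K(\fq)\sm_{A[1/z]}N(Y)[1/z]\simeq K(\fq)\sm_AN(Y). \]
  It sends the image of $f$ to the image of $\varphi(f)=\can(f)$, and
  so $f$ vanishes at $\fq$.
\end{proof}

\begin{proposition}\label{prop:finite-height}
  Let $X$ be a finite object of $\CycSp_p$, and let $f\colon\bS_p\to X$
  be a map whose underlying map of spectra is null. Then $\Tel(\TC,f)$
  is $K(n)$-acyclic for all $0\leq n<\infty$.
\end{proposition}
\begin{proof}
  We claim that $f\in\pi_0N(X)$ vanishes at $I$ and at every
  $\fp_a$. By Proposition~\ref{prop:N}(iii), we may apply
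  Lemma~\ref{lem:propagation} to this element.

  The image of $f$ in $N(X)/z\simeq(E\sm X)_p$ is the Hurewicz image of
  the underlying map, which is zero. Since $A\to K(\fp_0)$ factors
  through $A/z$, the element $f$ vanishes at $\fp_0$. By
  Lemma~\ref{lem:propagation} and induction, it vanishes at $\fp_{a_k}$
  for all the elements $a_k$ of Lemma~\ref{lem:dynamics}(ii). These
  have strictly decreasing valuations and so define infinitely many
  primes. Lemma~\ref{lem:constructible} now shows that $f$ vanishes at
  $I$ and at all but finitely many of the $\fp_a$.

  Suppose that $f$ does not vanish at $\fp_b$. Then $b$ is nonzero, and
  by Lemma~\ref{lem:propagation} the element $f$ does not vanish at
  $\fp_{[p](b)}$. Iterating, we find that the elements $[p^k](b)$ are
  all nonzero and that $f$ vanishes at none of the associated
  primes. By Lemma~\ref{lem:dynamics}(i) these primes are pairwise
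  distinct. This is a contradiction, and the claim follows.

  Next we show that $K(\fp)\sm_A\overline{\Tel(N,f)}$ is contractible
  for every prime $\fp$ of $\pi_0A$. If $\fp$ contains $u_n$ or does
  not contain $I$, this holds because $K(\fp)\sm_A\overline A$ is
  contractible. Otherwise the map of left $K(\fp)$-modules
  $K(\fp)\to K(\fp)\sm_AN(X)$ defined by $f$ is null by the
  claim. Since $N$ is symmetric monoidal, all maps in the telescope
  $K(\fp)\sm_A\Tel(N,f)$ are then null.

  We conclude that $\overline{\Tel(N,f)}$ is contractible, and hence so
  is $\overline{\Tel(N,f)}[1/z]$. The fiber sequence of
  Lemma~\ref{lem:height-n}(ii) shows that $L\sm\Tel(\TC,f)$ is
  contractible.
\end{proof}

\begin{proposition}\label{prop:p-complete}
  Let $X$ be a finite object of $\CycSp_p$. Every map
  $f\colon\bS_p\to X$ whose underlying map of spectra is null is smash
  nilpotent.
\end{proposition}
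\begin{proof}
  By Lemma~\ref{lem:telescope} and
  Proposition~\ref{prop:finite-height}, it remains to see that
  $\Tel(\TC,f)$ is $H\F_p$-acyclic. Let $M(Y)=(H\F_p\sm Y)^{hS^1}$, and
  let $t$ now denote an orientation of $H\F_p$.
  Proposition~\ref{prop:TC-facts} and Lemma~\ref{lem:oriented} give a
  natural fiber sequence
  \[ H\F_p\sm\TC(Y)\to M(Y)\xrightarrow{\varphi-\can}M(Y)[1/t] \]
  and show that $\varphi(t)=[p](t)=0$ (compare~\cite[Lemma
  2.10]{CMM21}). The element $f\in\pi_0M(X)$ is zero in
  $M(X)/t\simeq H\F_p\sm X$, so $f=tg$ for some $g\in\pi_2M(X)$. Then
  \[ \can(f)=\varphi(f)=\varphi(t)\varphi(g)=0, \]
  and so $t^kf=0$ for some $k$. It follows that $f^{k+1}=g^k\cdot t^kf$
  vanishes in $\pi_0M(X^{\sm(k+1)})$. Hence $\Tel(M,f)$ is
  contractible, and the fiber sequence gives the claim.
\end{proof}

To pass to the integral statement, we have to bound the exponent of
nilpotence independently of the prime.

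\begin{proposition}\label{prop:integral}
  Let $X$ be a finite object of $\CycSp$. Every map $f\colon\bS\to X$
  whose underlying map of spectra is null is smash nilpotent.
\end{proposition}
\begin{proof}
  For a finite cyclotomic spectrum $Y$ we set
  $H(Y)=\pi_0((H\Z\sm Y)^{hS^1})$. The total integral homology of $Y$
  is finitely generated, so $H(Y)$ can be computed on a finite skeleton
  of $BS^1$. Hence it is a finitely generated abelian group, and
  \[ H(Y)\otimes\Q\iso\pi_0((Y_{\Q})^{hS^1}),\qquad
     H(Y)\otimes\Z_p\iso\pi_0((H\Z_p\sm Y)^{hS^1}). \]
  By Proposition~\ref{prop:p-complete} we may replace $f$ by a smash
  power and assume that its $2$-completion is null. Then the image of
  $f$ in $H(X)\otimes\Z_2$ is zero, so its image in $H(X)$ is
  torsion. Therefore $f$ vanishes in $\pi_0((X_{\Q})^{hS^1})$, and it
  vanishes in $\pi_0((H\Z_p\sm X)^{hS^1})$ for almost all $p$.

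  Let $p$ be such a prime. By Proposition~\ref{prop:TC-facts}(i), the
  image of $f$ in $\pi_0\TC(H\Z_p^{\triv}\sm X)$ is the boundary of an
  element of $\pi_1((H\Z_p\sm X)^{tS^1})$. On these Tate spectra, the
  map $f\sm\id\colon X\to X^{\sm2}$ induces multiplication by
  $\can(f)=0$. By naturality of the boundary map, $f^{\sm2}$ vanishes
  in $\pi_0\TC(H\Z_p^{\triv}\sm X^{\sm2})$. If $X$ is $c$-connective,
  then the fiber of $(X^{\sm2})_p\to H\Z_p^{\triv}\sm X^{\sm2}$ is
  $(2p-3+2c)$-connective. By Proposition~\ref{prop:TC-facts}(ii), this
  map is thus injective on $\pi_0\TC$ for large $p$. So the
  $p$-completion of $f^{\sm2}$ is null for almost all $p$.

  Applying Proposition~\ref{prop:p-complete} to the finitely many
  remaining primes, we find one $m$ such that $f^{\sm m}$ vanishes in
  $\pi_0\prod_p\TC((X^{\sm m})_p)$. Now consider the three corners other
  than $\TC$ in the square of Proposition~\ref{prop:TC-facts}(iv). They
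  are lax monoidal functors, and a power of $f$ vanishes in each of
  them. So their telescopes are contractible, and therefore
  $\Tel(\TC,f)$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotence}]
  One implication holds because $U$ is symmetric monoidal. For the
  other one we may replace $f$ by a smash power and assume that $Uf$ is
  null. Let $DW$ be the dual of $W$. The adjoint $\bS\to DW\sm X$ of
  $f$ is a map to a finite object whose underlying map is null. It is
  smash nilpotent by Proposition~\ref{prop:integral}, and its $m$-th
  smash power is adjoint to $f^{\sm m}$. With
  Proposition~\ref{prop:p-complete} in place of
  Proposition~\ref{prop:integral}, the same argument proves the theorem
  in $\CycSp_p$.
\end{proof}

\begin{corollary}\label{cor:rings}
  Let $R$ be a monoid in the homotopy category of $\CycSp$ or
  $\CycSp_p$, and assume that $R$ is finite. Then every homogeneous
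  element in the kernel of $\pi_*\TC(R)\to\pi_*R$ is nilpotent.
\end{corollary}
\begin{proof}
  The $m$-th power of such an element factors through its $m$-th smash
  power.
\end{proof}

Together with Nishida's theorem, the case $R=\bS_p$ recovers the
nilpotence theorem for $\TC$ of the sphere spectrum from~\cite{BM17}.

\section{Thick tensor ideals and chromatic type}\label{sec:thick}
We now derive the classification of thick tensor ideals and apply it to
$\TC$. We write $\langle Y\rangle$ for the thick tensor ideal generated
by an object $Y$.

Let $\mathcal K$ be an essentially small tensor triangulated category
in which every object is dualizable. We use two results of
Balmer. First, $X$ lies in $\langle Y\rangle$ if and only if the
support of $X$ in $\Spc(\mathcal K)$ is contained in that of
$Y$~\cite{Bal05}; here one uses that all thick tensor ideals of
$\mathcal K$ are radical. Second, let
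$F\colon\mathcal K\to\mathcal L$ be a tensor triangulated functor such
that every map $f$ with $F(f)=0$ is tensor nilpotent. Then the induced
map $\Spc(\mathcal L)\to\Spc(\mathcal K)$ is
surjective~\cite[Theorem 1.3]{Bal18}.

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
  Let $\mathcal F$ be the homotopy category of finite spectra. The
  functors $U$ and $(-)^{\triv}$ induce continuous maps
  \[ \Spc(\mathcal F)\to\Spc(\cD)\to\Spc(\mathcal F) \]
  whose composite is the identity. The first map is surjective by
  Theorem~\ref{thm:nilpotence}, so the two maps are inverse
  homeomorphisms. In particular, $X$ lies in $\langle Y\rangle$ if and
  only if $UX$ lies in $\langle UY\rangle$. The description in terms of
  Morava $K$-theories is then the thick subcategory theorem
  of~\cite{HS98}.
\end{proof}

The same argument identifies the Balmer spectrum of the dualizable
objects of $\CycSp_p$ with that of the thick subcategory of
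$p$-complete spectra generated by $\bS_p$. In both settings we get the
following.

\begin{corollary}\label{cor:trivial}
  For every dualizable cyclotomic spectrum $X$, the objects $X$ and
  $(UX)^{\triv}$ generate the same thick tensor ideal of dualizable
  objects. \qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
  Suppose that $K(n)_*X=0$. Since $UX$ is finite, it is also
  $T(n)$-acyclic. The objects $Y$ of $\cD$ such that $\TC(Y\sm W)$ is
  $T(n)$-acyclic for all $W$ in $\cD$ form a thick tensor ideal. It
  contains $(UX)^{\triv}$ because
  $\TC((UX)^{\triv}\sm W)\simeq UX\sm\TC(W)$. By
  Corollary~\ref{cor:trivial} it contains $X$, and so
  $T(n)_*\TC(X)=0$. This in turn implies $K(n)_*\TC(X)=0$, since every
  $T(n)$-acyclic spectrum is $K(n)$-acyclic.

  Now suppose that $K(n)_*\TC(X)=0$. The map $\TC(X)\to\TC(X_p)$ is an
  equivalence modulo $p$, so $\TC(X_p)$ is $K(n)$-acyclic as well. Let
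  $P=\pi_i\overline{N(X_p)}$ for some $i$. By
  Lemma~\ref{lem:height-n}(ii), the map
  \[ \varphi-\can\colon P\to P[1/z] \]
  is bijective. Let $P'$ be the image of $\can$. The module $P$ is
  finitely generated over $(\pi_0A)[1/u_n]$, so there is a $k\geq0$ such
  that $\varphi$ maps a set of generators into $z^{-k}P'$. The map
  $\varphi$ is linear over $\varphi_A$, and $\varphi_A$ carries
  $(\pi_0A)[1/u_n]$ into itself. Hence the whole image of
  $\varphi-\can$ lies in $z^{-k}P'$. We conclude that
  $P[1/z]=z^{-k}P'$, and thus that $P'=zP'$.

  By Nakayama's lemma, the localization of $P'$ at $\fp_0=(I,z)$ is
  zero. So its localization at $I$ is zero, and the latter agrees with
  $P_I=\pi_i(K(I)\sm_AN(X_p))$ because $z$ is not in $I$. We have shown
  that $K(I)\sm_AN(X_p)$ is contractible. By
  Proposition~\ref{prop:N}(ii), the objects of $\cD$ with this property
  form a thick tensor ideal, which contains $(UX)^{\triv}$ by
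  Corollary~\ref{cor:trivial}. So $K(I)\sm UX$ is contractible. Since
  $K(I)\simeq\overline{A_I}$ has the Bousfield class of $K(n)$ by
  Lemma~\ref{lem:height-n}(i), we get $K(n)_*X=0$.
\end{proof}

\begin{corollary}
  Let $F$ be an exact functor between smooth and proper stable
  $\infty$-categories, and let $1\leq n<\infty$. Then $\THH(F)$ is a
  $K(n)$-equivalence if and only if $\TC(F)$ is a $K(n)$-equivalence, if
  and only if $\TC(F)$ is a $T(n)$-equivalence.
\end{corollary}
\begin{proof}
  The smooth and proper objects are the dualizable small idempotent
  complete stable $\infty$-categories, and $\THH$ is a symmetric
  monoidal functor to $\CycSp$ (see e.g.~\cite[\S 2]{Mat20}). So
  Theorem~\ref{thm:type} applies to the cofiber of $\THH(F)$.
\end{proof}

\begin{remark}\label{rem:sharp}
  The finiteness of $X$ in Theorem~\ref{thm:nilpotence} cannot be
  weakened to $X$ being bounded below and of finite type. For $p\geq5$,
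  consider the map
  \[ S^{2p-2}\xrightarrow{v_1}\bS/p\to\THH(\Z)\sm\bS/p \]
  of cyclotomic spectra. Its underlying map factors through
  $H\Z\sm\bS/p$ and is therefore null. If it were smash nilpotent, then
  $v_1$ would be nilpotent in $\pi_*(\TC(\Z)/p)$, contrary to the
  computation of B\"okstedt and Madsen~\cite{BM94}. For the same
  reason, $\THH(\Z)\sm\bS/p$ and $\THH(\Z)\sm\bS/(p,v_1)$ generate the
  same thick tensor ideal of $\THH(\Z)$-module spectra, but different
  thick tensor ideals of dualizable $\THH(\Z)$-modules in $\CycSp$.
\end{remark}

\section{Invertible cyclotomic spectra}\label{sec:picard}
In this last section we prove Theorem~\ref{thm:picard}. The main step
is to show that the circle acts trivially on an invertible object.

Let $Y$ be a connective $p$-complete spectrum with $S^1$-action. The
cofiber of $\can\colon Y^{hS^1}\to Y^{tS^1}$ is $\Sigma^2Y_{hS^1}$,
which is $2$-connective. Together with~\cite[Lemma II.4.2]{NS18}, this
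gives isomorphisms
\begin{equation}\label{eq:pi-zero}
  \pi_0(Y^{hS^1})\xrightarrow[\iso]{\can}\pi_0(Y^{tS^1})
  \iso\pi_0((Y^{tC_p})^{hS^1}).
\end{equation}
We write $q^*Y$ for $Y$ with the action restricted along $q$. The
functor $q^*$ is symmetric monoidal and left adjoint to
$(-)^{hC_p}$. The unit of this adjunction induces a lax symmetric
monoidal transformation of spectra with $S^1$-action
\[ c_Y\colon Y\to(q^*Y)^{hC_p}\to(q^*Y)^{tC_p}. \]

\begin{lemma}\label{lem:self-similar}
  Let $X$ be a dualizable object of $\CycSp_p$ whose underlying
  spectrum is a finite wedge of copies of $\bS_p$. Then $X$ and $q^*X$
  are equivalent as spectra with $S^1$-action.
\end{lemma}
\begin{proof}
  Let $D$ be the dual of $X$, with duality maps
  $\coev\colon\bS_p\to X\sm D$ and $\ev\colon D\sm X\to\bS_p$. Using the
  lax monoidal structure of the Tate construction, we form the
  equivariant maps
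  \begin{align*}
    \alpha&\colon\bS_p\xrightarrow{\coev}X\sm D\xrightarrow{c_X\cdot\varphi_D}(q^*X\sm D)^{tC_p},\\
    \beta&\colon\bS_p\xrightarrow{\coev}X\sm D\xrightarrow{\varphi_X\cdot c_D}(X\sm q^*D)^{tC_p}.
  \end{align*}
  The spectra $q^*X\sm D$ and $X\sm q^*D$ are connective. So
  by~\eqref{eq:pi-zero}, we have $\alpha=\can(a)$ and $\beta=\can(b)$
  for equivariant maps $a\colon X\to q^*X$ and $b\colon q^*X\to X$.

  Composition of such maps is induced by
  \[ \id\sm q^*\ev\sm\id\colon X\sm q^*D\sm q^*X\sm D\to X\sm D. \]
  Since $c$ is natural and monoidal,
  $(q^*\ev)^{tC_p}\circ(c_D\cdot c_X)$ is the composite of $\ev$ with
  the unit of $(\bS_p)^{tC_p}$. Therefore $\can(ba)$ is the composite of
  \[ (\id\sm\ev\sm\id)\circ(\coev\sm\coev)\simeq\coev \]
  with the Frobenius $\varphi_X\cdot\varphi_D$ of $X\sm D$. As $\coev$
  is a map of cyclotomic spectra, this composite equals
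  $\can(\coev)=\can(\id_X)$. By~\eqref{eq:pi-zero} we get
  $ba\simeq\id_X$. The source and target of $a$ are wedges of the same
  number of copies of $\bS_p$, so $a$ is an equivalence.
\end{proof}

We model the self map of $BS^1=\CP^\infty$ induced by $q$ by raising
all homogeneous coordinates to the $p$-th power. This map preserves
each $\CP^j$ and has degree $p^j$ on $\CP^j/\CP^{j-1}=S^{2j}$.

\begin{proposition}\label{prop:trivial-action}
  In the situation of Lemma~\ref{lem:self-similar}, the $S^1$-action on
  $X$ is trivial.
\end{proposition}
\begin{proof}
  Let $\gamma\colon\CP^\infty\to B\Aut(UX)$ classify the action. The
  homotopy groups of the target are finite $p$-groups in degrees at
  least $2$, and Lemma~\ref{lem:self-similar} shows that
  $\gamma\simeq\gamma\circ q^k$ for all $k$. Suppose that $\gamma$ is
  null on $\CP^{j-1}$. Then its restriction to $\CP^j$ factors through
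  an element of $\pi_{2j}B\Aut(UX)$, and precomposition with $q^k$
  multiplies this element by $p^{jk}$. Taking $k$ large, we see that
  $\gamma$ is null on $\CP^j$. So $\gamma$ is null on every skeleton by
  induction. The groups of based homotopy classes
  $[\Sigma\CP^j,B\Aut(UX)]$ are finite, so there is no
  $\lim^1$-term and $\gamma$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
  We first describe the cyclotomic structures on $\bS$ with the trivial
  action. The reduced stable cohomotopy groups of $\CP^j$ in degrees
  $0$ and $-1$ are finite. Hence
  \[ \pi_0(\bS^{hS^1})=\Z\oplus J\qquad\text{and}\qquad
     \pi_0((\bS_p)^{hS^1})=\Z_p\oplus J_p, \]
  where $J=\lim_j\widetilde\pi^0(\CP^j)$ is the product of its pro-$p$
  parts $J_p$. Each $\widetilde\pi^0(\CP^j)$ is a nilpotent ideal, so
  $1+J=\prod_p(1+J_p)$ is a profinite group of units.

  By~\eqref{eq:pi-zero}, a Frobenius map at $p$ for the trivial action
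  on $\bS$ is given up to homotopy by an element
  $F_p\in\Z_p\oplus J_p$. We write $\bS_F$ for the cyclotomic spectrum
  defined by a family $F=(F_p)$. Then $\bS_1$ is the unit and
  $\bS_F\sm\bS_{F'}\simeq\bS_{FF'}$. A unit $g\in\Z\oplus J$ underlies
  an equivalence $\bS_F\to\bS_{F'}$ if and only if
  \begin{equation}\label{eq:conjugacy}
    g\cdot F_p=F'_p\cdot q^*g\qquad\text{in }\Z_p\oplus J_p
  \end{equation}
  for every $p$, where $q$ is the $p$-th power map. The elements $g$ and
  $q^*g$ have the same component in $\Z$. So $\bS_w\simeq\bS_{w'}$
  implies $w=w'$ for $w,w'\in\widehat{\Z}^\times$, and the map in the
  theorem is an injective homomorphism.

  Now let $X$ be invertible. Its underlying spectrum is a sphere, and
  after a shift we may assume that it is $\bS$. The map
  $\CP^\infty\to B\Aut(\bS)$ that classifies the action lifts to the
  universal cover. This cover is the product over all $p$ of the
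  universal covers of the spaces $B\Aut(\bS_p)$. Applying
  Proposition~\ref{prop:trivial-action} to each $X_p$, we see that the
  action on $X$ is trivial. So $X\simeq\bS_F$ for some $F$. The same
  holds for the inverse of $X$, and then~\eqref{eq:conjugacy} shows
  that each $F_p$ is a unit. We write $F_p=w_ph_p$ with
  $w_p\in\Z_p^\times$ and $h_p\in1+J_p$.

  The map $q^*$ acts by positive powers of $p$ on the quotients of the
  skeletal filtration of $\widetilde\pi^0(\CP^j)$. It is therefore
  nilpotent on the $p$-primary part of this group, and the product
  \[ g_p=\prod_{k\geq0}(q^*)^k(h_p) \]
  converges in $1+J_p$. It satisfies $g_p=h_p\cdot q^*g_p$, and so
  $g_p\cdot w_p=F_p\cdot q^*g_p$. By~\eqref{eq:conjugacy}, the element
  $(g_p)$ of $1+J$ defines an equivalence $\bS_w\simeq\bS_F$. This
  proves surjectivity. The argument for $\CycSp_p$ is the same with a
  single prime and with $g$ a unit of $\Z_p\oplus J_p$.
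\end{proof}

\end{document}
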